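\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{\mathbb{F}}

\title{A short proof for the Ramsey number of\\ the 4-cycle versus a book graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book graph $B_n^{(k)}$ is obtained by joining $n$ independent vertices to all vertices of a $K_k$. Let $k\ge3$ and $n=q^2-kq+t+\binom k2-k$. Dou, Li, Lin, and Peng proved that $r(C_4,B_n^{(k)})\le q^2+t$ whenever $0<\varepsilon<1$, $0\le t\le(1-\varepsilon)q$ and $q\ge(320k^4)^{k+1}/\varepsilon^{2k}$, and deduced infinitely many exact values of this Ramsey number. We give a one-page proof of their bound, consisting of an induction on $k$ and a single count of paths of length two. It works in the larger range $0\le t\le q-6k^2$, and the exact values extend accordingly.
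\end{abstract}

\section{Introduction}

Given graphs $H_1$ and $H_2$, the {\it Ramsey number} $r(H_1,H_2)$ is the least $N$ for which every $H_1$-free graph of order $N$ has a copy of $H_2$ in its complement. The {\it book graph} $B_n^{(k)}$ is the join of $K_k$ and an independent set of size $n$. This paper concerns the numbers $r(C_4,B_n^{(k)})$.

When $k=1$, the book is a star. Parsons \cite{TP75} proved that $r(C_4,B_n^{(1)})\le n+\lfloor\sqrt{n-1}\rfloor+2$ for $n\ge2$, and used the polarity graph of Brown \cite{Br66} and Erd\H{o}s, R\'enyi and S\'os \cite{ER66} to show that equality holds infinitely often. Further exact values were found by Parsons \cite{TP76} and by Zhang, Chen, and Cheng \cite{ZC17}. When $k=2$, Li, Lin, and Peng \cite{llp} sharpened a bound of Faudree, Rousseau and Sheehan \cite{FRS78} to
\[
r(C_4,B^{(2)}_{q^2-2q+t-1})\le q^2+t\qquad (q\ge4,\ 0\le t\le q-1),
\]
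which is also attained infinitely often. The related problem in which the book is replaced by its subgraph $K_{k,n}$ was studied by Harborth and Mengersen \cite{HM}.

Dou, Li, Lin, and Peng \cite{dllp} obtained the corresponding result for every $k\ge3$. To state it, put $a_k=\binom k2-k$, and for a prime power $q$ put
\[
t_0=t_0(q)=\begin{cases}
0, & \textrm{if $q$ is even};\\
(q-1)/2, & \textrm{if } q\equiv1\pmod 4;\\
(q+1)/2, & \textrm{if } q\equiv3\pmod 4.
\end{cases}
\]
The parameters $k,n,q,t$ are integers throughout.

\begin{theorem}[Dou, Li, Lin, and Peng {\cite[Theorems 1.4 and 1.5]{dllp}}]\label{old}
Let $k\ge3$ and $0<\varepsilon<1$. Suppose that $q\ge(320k^4)^{k+1}/\varepsilon^{2k}$ and $0\le t\le(1-\varepsilon)q$. Then
\[
r(C_4,B^{(k)}_{q^2-kq+t+a_k})\le q^2+t.
\]
Equality holds if $q$ is a prime power, $t\ge t_0$ and $t\ne t_0+1$.
\end{theorem}

The difficulty lies in the upper bound. The proof in \cite{dllp}, which is the only one we know of, first bounds the minimum and maximum degrees of a counterexample and shows that a positive proportion of its vertices have degree at most $q$. It then builds many independent $k$-sets of such vertices, no three having a common neighbor. From these sets it extracts too many pairs without a common neighbor.

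Our purpose is to give a simpler proof, which also yields a stronger statement.

\begin{theorem}\label{mainub}
Let $k\ge1$, $q\ge3k$ and $t\le q-6k^2$. If $n=q^2-kq+t+a_k$ is positive, then
\[
r(C_4,B^{(k)}_n)\le q^2+t.
\]
\end{theorem}

Together with known constructions, this gives the following exact values.

\begin{theorem}\label{mainlb}
Let $k\ge1$ and let $q$ be a prime power. If $t_0\le t\le q-6k^2$ and $t\ne t_0+1$, then
\[
r(C_4,B^{(k)}_{q^2-kq+t+a_k})=q^2+t.
\]
\end{theorem}

\noindent
{\bf Remark 1:} These two theorems contain Theorem \ref{old}. Indeed, its hypotheses give $\varepsilon q\ge6k^2$, and hence $0\le t\le q-6k^2$. In particular $q\ge 6k^2\ge3k$ and $n\ge q(q-k)-k>0$.

\medskip
The idea is to enlarge the clique of the book one vertex at a time, letting $n$ vary in the induction (this is why $t$ may be negative in Theorem \ref{mainub}). If a given clique cannot be enlarged, then its set $W$ of pages has large minimum degree in the $C_4$-free graph. We count the paths of length two with both ends in $W$, {\it including those whose middle vertex lies outside $W$}, and find more paths than pairs. No bound on the maximum degree, count of low-degree vertices, or family of $k$-sets is needed.

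The ingredients are classical. The path count is that of K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst}, and restricting it to pairs outside a neighborhood is a device used by F\"uredi \cite{Fu83} for the Tur\'an number of $C_4$. Claim 1 below is the usual degree bound for Ramsey graphs, as used in \cite{dllp,llp}.

\medskip
Section \ref{sec-ub} contains the proof of Theorem \ref{mainub}, and Section \ref{sec-lb} that of Theorem \ref{mainlb}. Neither proof depends on any of the results quoted above.

\medskip
\noindent
{\bf Notation:} Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$ and $\delta(G)$ for the minimum degree of $G$. For $W\subseteq V(G)$, let $d_W(v)=|N(v)\cap W|$. A {\it common non-neighbor} of a set $S$ is a vertex outside $S$ with no neighbor in $S$. Thus the complement of $G$ contains $B_n^{(k)}$ exactly when $G$ has an independent $k$-set with at least $n$ common non-neighbors. Also, $G$ is $C_4$-free exactly when any two distinct vertices have at most one common neighbor.

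\section{Proofs of Theorem \ref{mainub} and Theorem \ref{mainlb}}

\subsection{Proof of Theorem \ref{mainub}}\label{sec-ub}

Fix $q$ and let $f(k)=k(q+1)-\binom k2$, so that $q^2+t=n+f(k)$. We prove the following form of the theorem by induction on $k$, for $0\le k\le q/3$.

\begin{quote}
{\it If $n\ge1$ and $n+f(k)\le q^2+q-6k^2$, then every $C_4$-free graph on $n+f(k)$ vertices has an independent $k$-set with at least $n$ common non-neighbors.}
\end{quote}

For $k=0$, take the empty set. Assume the statement for $k$ and all $n$, where $k+1\le q/3$, and suppose that it fails for $k+1$. Then, for some $n\ge1$, there is a $C_4$-free graph $G$ of order
\begin{equation}\label{order}
N=n+f(k+1)\le q^2+q-6(k+1)^2
\end{equation}
in which every independent $(k+1)$-set has fewer than $n$ common non-neighbors. Put
\[
d=f(k+1)-f(k)=q-k+1.
\]
Since $N=n+d+f(k)$, the induction hypothesis is available for both $n$ and $n+d$.

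\medskip
\noindent
{\bf Claim 1:} $\delta(G)\ge d$.

\medskip
\noindent
{\bf Proof.} A vertex $v$ of degree less than $d$ has at least $N-d=n+f(k)$ non-neighbors. By induction, these include an independent $k$-set together with $n$ of its common non-neighbors. Adding $v$ to this $k$-set contradicts the choice of $G$. \hfill$\square$

\medskip
Now apply the induction hypothesis to $G$ itself, with $n+d$ in place of $n$. We obtain an independent $k$-set $S$ whose set $W$ of common non-neighbors has size at least $n+d$. Let $U=\bigcup_{x\in S}N(x)$. The sets $S,U,W$ partition $V(G)$, so for some integer $s\ge0$ we have
\[
|W|=n+d+s\qquad\textrm{and}\qquad |U|=kq-\binom k2-s.
\]

\noindent
{\bf Claim 2:} $d_W(w)\ge d+s$ for all $w\in W$, and $d_W(u)\ge q-3k+1$ for all $u\in U$.

\medskip
\noindent
{\bf Proof.} The set $S\cup\{w\}$ is independent, so $w$ has at most $n-1$ non-neighbors in $W\setminus\{w\}$. Hence $d_W(w)\ge|W|-n=d+s$.

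For each $x\in S$, the vertex $u$ has at most one neighbor in $N(x)$, and so at most two in $N(x)\cup\{x\}$. These $k$ sets cover $V(G)\setminus W$. By Claim 1, $d_W(u)\ge d-2k=q-3k+1$. \hfill$\square$

\medskip
Each ordered pair of distinct vertices of $W$ has at most one common neighbor in $G$. Claim 2 therefore gives
\begin{align}
|W|(|W|-1)&\ge\sum_{v\in W\cup U}d_W(v)\bigl(d_W(v)-1\bigr)\notag\\
&\ge|W|(d+s)(d+s-1)+|U|(q-3k+1)(q-3k).\label{count}
\end{align}
As $|W|\le q(q+1)$ and $|U|\le kq$, the last term divided by $|W|$ is at least
\[
|U|\Bigl(1-\frac{3k}{q+1}\Bigr)\Bigl(1-\frac{3k}{q}\Bigr)\ge|U|\Bigl(1-\frac{6k}{q}\Bigr)\ge|U|-6k^2.
\]
Divide \eqref{count} by $|W|$ and subtract $d+s-1=q-k+s$ from both sides. Using $s^2\ge s$, we get
\[
n\ge(q-k+s)^2+|U|-6k^2\ge(q-k)^2+kq-\binom k2-6k^2.
\]
Consequently,
\[
N=n+kq-\binom k2+q+1\ge q^2+q+k+1-6k^2,
\]
contrary to \eqref{order}. This proves Theorem \ref{mainub}. \hfill$\square$

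\subsection{Proof of Theorem \ref{mainlb}}\label{sec-lb}

As in \cite{dllp}, the lower bound comes from the next lemma, which is not new. The constructions are due to Parsons \cite{TP76} (even $q$, $t\ge2$), to Li, Lin, and Peng \cite{llp} (even $q$, $t=0$), and to Zhang, Chen, and Cheng \cite{ZC17} (odd $q$, in the form given in \cite{llp}). For completeness we verify them, in affine coordinates.

\begin{lemma}\label{graphs}
If $q$ is a prime power, $t_0\le t\le q-1$ and $t\ne t_0+1$, then there is a $C_4$-free graph of order $q^2+t-1$ with minimum degree at least $q$.
\end{lemma}

\noindent
{\bf Proof.} {\it Case 1: $q$ is even and $t=0$.} Join $x,y\in\F_q^2\setminus\{0\}$ when $x_1y_2+x_2y_1=1$. There are no loops, and the neighborhoods are distinct lines of the plane $\F_q^2$. So the graph is $q$-regular and $C_4$-free.

\medskip
{\it Case 2: $q$ is even and $t\ge2$.} Join distinct points $x,y\in\F_q^2$ when $x_2+y_2=x_1y_1$. Add $t-1$ vertical lines as new vertices, among them the line $x_1=0$, and join each to its $q$ points.

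For fixed $x$, the solutions $y$ of the equation form a line $L_x$ of slope $x_1$, and distinct points give distinct lines. We have $x\in L_x$ only if $x_1=0$, and then $x$ is joined to a vertical line. So all degrees are at least $q$. Two points $x,x'$ with $x_1\ne x_1'$ can only have the point $L_x\cap L_{x'}$ as a common neighbor. If $x_1=x_1'$, they can only have the vertical line through them. Finally, a vertical line meets each $L_x$ once and misses the other vertical lines. Thus the graph is $C_4$-free.

\medskip
{\it Case 3: $q$ is odd.} Write $x\cdot y=x_1y_1+x_2y_2$. The circle $x\cdot x=1$ consists of $(-1,0)$ and the distinct points $\bigl(\frac{1-m^2}{1+m^2},\frac{2m}{1+m^2}\bigr)$ with $m\in\F_q$, $m^2\ne-1$. It therefore has $2t_0$ points, which lie on $t_0$ lines through the origin. These lines form perpendicular pairs, because $(x_1,x_2)\mapsto(-x_2,x_1)$ preserves the circle. At most two of the $q+1$ lines through the origin are self-perpendicular. Hence we can choose distinct lines $\ell_1,\dots,\ell_t$ through the origin such that $\ell_{2i-1}\perp\ell_{2i}$ whenever $2i\le t$, and exactly the first $t_0$ of them meet the circle.

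The vertices of our graph are these $t$ lines and the $q^2-1$ nonzero vectors of $\F_q^2$. Join each line to its $q-1$ nonzero vectors. Join $\ell_{2i-1}$ to $\ell_{2i}$ whenever $2i\le t$, and also $\ell_{t-1}$ to $\ell_t$ if $t$ is odd. Finally, join distinct vectors $x,y$ with $x\cdot y=1$, unless they lie on two joined lines.

Every line has degree at least $q$. A vector $x$ is joined to all $q$ solutions of $x\cdot y=1$, except that it loses one if $x$ is on the circle, and at most one if $t$ is odd and $x\in\ell_{t-1}\cup\ell_t$. These two situations exclude each other, since $t_0$ is even and so an odd $t$ is at least $t_0+3$. In both of them $x$ is also joined to a line. So all degrees are at least $q$.

It remains to count common neighbors. Two linearly independent vectors share at most one vector and no line. Two distinct dependent vectors share no vector and at most one line. Two lines share no vector, and at most one line as the lines induce a forest. A vector $x$ and a line $\ell$ can only share a vector $y\in\ell$ with $x\cdot y=1$, of which there is at most one, or the line through $x$. If the latter is joined to $\ell$, then $x$ is not joined to $y$. Thus the graph is $C_4$-free. \hfill$\square$

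\medskip
\noindent
{\bf Proof of Theorem \ref{mainlb}.} Let $n=q^2-kq+t+a_k$. Since $0\le t\le q-6k^2$, we have $q\ge3k$ and $n>0$, so Theorem \ref{mainub} gives the upper bound. For the lower bound, take the graph of Lemma \ref{graphs}. The neighborhoods of any $k$ independent vertices have size at least $q$ and pairwise share at most one vertex, so they cover at least $kq-\binom k2$ vertices. This leaves at most
\[
(q^2+t-1)-k-kq+\binom k2=n-1
\]
common non-neighbors. Hence $r(C_4,B_n^{(k)})\ge q^2+t$. \hfill$\square$

\end{document}
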